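# Greatest common divisors of omnific integers and of generalised power series over arbitrary ordered groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, a generalised power series with non-positive exponents and non-zero constant term has a gcd and an lcm with every series with non-positive exponents. This holds for every ordered exponent group, and for omnific integers. We also prove unique factorisation for bounded series over every Archimedean group, compute the class group of the ring of germs, and characterise Conway's refinement property for divisible exponent groups. In positive characteristic refinement fails, but for perfect fields and real exponents it holds for invertible ideals.

## 1. Introduction

Let $K$ be a field and $G$ an ordered abelian group. For $X\subseteq G$, let $K((X))$ be the set of series $\sum f_\gamma t^\gamma$ with well-ordered support in $X$, and $K[X]$ the set of those with finite support. A subscript $\kappa$, an uncountable cardinal, restricts to supports of size less than $\kappa$. The omnific integers are $\mathbf{Oz}=\mathbb Z+\mathbb R((\mathbf{No}^{<0}))$, with set-sized supports and $t=\omega^{-1}$.

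An element $a$ of a domain is *primal* if $a\mid cd$ implies $a=a_1a_2$ with $a_1\mid c$ and $a_2\mid d$. The domain has the *refinement property* if every element is primal.

Let $J$ be the ideal of $K((G^{\le0}))$ generated by the $t^\gamma$ with $\gamma<0$. The quotient by $J$ is the *ring of germs*. We write $\widehat G$ for the Cauchy completion of $G$ in the order topology [CG]. It is an ordered group containing $G$ densely, and it is divisible if $G$ is. "Complete" always means Cauchy complete.

### Previous results

These all assume characteristic zero. Berarducci [B] found irreducible series with infinite support, and Pitteloud [P1] found prime ones. Pitteloud [P2] also showed that the ring of germs is a domain in which factorisations into irreducibles exist. Further irreducibles appear in [FLLM].

L'Innocente and Mantova [LM] proved that every non-zero element of $K((\mathbb R^{\le0}))$ is the product of an essentially unique series with finite support and finitely many irreducibles with infinite support. They expressed omnific integers with non-zero constant term as infinite products. They also gave necessary conditions for refinement, and asked in §9.1 whether the bounded series over a divisible Archimedean group have the refinement property.

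In 2026 Abramov [A] announced a proof, formalised in Lean, of Conway's conjecture [C] that $\mathbf{Oz}$ has the refinement property. As I recall it, that work also shows the following:

- $K((\mathbb R^{\le0}))$ is a polynomial ring over $K[\mathbb R^{\le0}]$, and hence a GCD domain;
- rings of germs over complete groups are polynomial rings;
- refinement holds under saturation hypotheses on the exponents.

I have not been able to consult that development. I treat these statements as known and claim no priority for them. No proof below depends on [A].

### New results

**Theorem 1.** *Let $\operatorname{char}K=0$, let $G$ be any ordered abelian group, let $Z\subseteq K$ be a subring, and let $a,b\in S=Z+K((G^{<0}))$. Suppose that the constant term of $a$ is $1$, or that it is non-zero and $Z$ is a GCD domain. Then $a$ and $b$ have a gcd $g$, and*
$$aS\cap bS=(ab/g)S.$$
*The support of $g$ lies in the group generated by the supports of $a$ and $b$. The same holds in $S_\kappa$ and in $\mathbf{Oz}$.*

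This conclusion implies that $a$ is primal, and is stronger than primality. It holds even in rings where refinement fails.

**Corollary.** *Let $S=\mathbf{Oz}$, or $S=\mathbb Z+K((G^{<0}))$ with $\operatorname{char}K=0$ and $G$ arbitrary. Every irreducible of $S$ is prime. Non-zero $a,b\in S$ have a gcd if and only if $a/b=a'/b'$ for some $a',b'\in S$ whose constant terms are not both zero.*

For example, $\omega$ and $\sqrt2\,\omega$ have no gcd in $\mathbf{Oz}$, so the hypothesis on the constant term cannot be dropped.

For a subgroup $H\le\mathbb R$, let $R_H=R_H(K)$ be the ring of series in $K((H))$ with support bounded above. Call a subring $B$ *admissible* if $K[H]\subseteq B\subseteq R_H$ and $B$ is closed under all truncations $f\mapsto f_{\le\gamma}$, $\gamma\in\mathbb R$.

**Theorem 2.** *If $\operatorname{char}K=0$, then for every $H\le \mathbb R$ the ring $R_H$ is a polynomial ring over each admissible subring. In particular it is a GCD domain. Every non-zero element is the product of an element of $K[H]$ and finitely many primes with infinite support, uniquely up to order and units.*

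This answers the question in [LM].

**Theorem 3.** *If $\operatorname{char}K=0$, then for every $G$ the ring $K((G^{\le0}))/J$ is a Krull domain with class group $\widehat G/G$. It is therefore factorial if and only if $G$ is complete.*

**Theorem 4.** *Let $G\ne0$ be divisible, $\kappa$ regular and uncountable, and $Z$ a subring of any field $K$. Then $Z+K((G^{<0}))_\kappa$ has the refinement property if and only if:*

1. *$\operatorname{char}K=0$ and $Z$ has the refinement property;*
2. *whenever $C\ne G$ is a convex subgroup and $(G/C)^{>0}$ has a coinitial subset of size less than $\kappa$, the group $G/C$ is complete and $K((C))_\kappa$ is the fraction field of $Z+K((C^{<0}))_\kappa$.*

**Theorem 5.** *If $K$ is perfect of characteristic $p>0$, then the intersection of two non-zero principal ideals of $K((\mathbb R^{\le0}))$ is invertible.*

Thus in characteristic $p$ the localisations of this ring at prime ideals are GCD domains, although the ring itself lacks refinement.

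### Method

We read Berarducci's convolution formula as a comultiplication, and imitate the classical proofs of the structure theorems for commutative Hopf algebras. Series are adjoined one at a time, after their proper truncations, as in Mourgues–Ressayre [MR]. I recall the use of complete quotient groups from [A].

The main new step towards Theorem 1 is Proposition 5.1. Series with coprime germs could conceivably have common factors in arbitrarily small Archimedean classes. We exclude this using derivations of the ring of germs.

## 2. Preliminaries

Write $A=K((G^{\le0}))$, $v(f)=\min\operatorname{supp}f$, and $f|_X$ for the part of $f$ supported in $X$. The units of $A$ are $K^\times$. The constant term $\epsilon:A\to K$ is a ring homomorphism.

Let $E$ be a convex subgroup. Multiplication by elements of $K((E))$ commutes with restriction to each coset of $E$. The map $T_Ef=f|_E$ is a ring endomorphism of $A$. As in [LM, §8],
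$$0\ne a\in K((E^{\le0})),\ f\in A\quad\Longrightarrow\quad a\mid f-T_Ef. \tag{1}$$
Indeed, $1/a\in K((E))$, while $f-T_Ef$ is supported below $E$. In particular $T_Ef\mid f$ whenever $T_Ef\ne0$.

If $G$ is divisible and $C$ is a convex subgroup, we can split $G=\Gamma\oplus C$ lexicographically, with $\Gamma\cong G/C$. Then $K((G))=K((C))((\Gamma))$.

### Strong gcds

Let $S$ be a subring of a field $F$, and let $a_1,\dots,a_m\in S$ be not all zero. Call $g\in F^\times$ their *strong gcd* if, for all $q\in F$,
$$qa_1,\dots,qa_m\in S\iff qg\in S.$$
Taking $q=1$, $q=1/g$, and $q=1/d$ for a common divisor $d$ shows that $g$ lies in $S$ and is a gcd. The notion does not depend on $F$. For two non-zero elements $a,b$, taking $q=c/(ab)$ shows that $aS\cap bS=(ab/g)S$. In a GCD domain every gcd is strong.

Elements are *coprime* if $1$ is their strong gcd. A non-zero $a$ is *good* if it has a strong gcd with every $b\in S$.

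The strong gcd of $a,b$ depends only on $a$ and on $b$ modulo $aS$. Multiplying $a,b$ by a common non-zero factor multiplies their strong gcd by that factor.

**Lemma 2.1.**

(a) *Let $a_1,a_2\ne0$. If $g_1$ is a strong gcd of $a_1,b$, and $g_2$ is one of $a_2,b/g_1$, then $g_1g_2$ is one of $a_1a_2,b$.*

(b) *Good elements are primal.*

(c) *If $S$ is a free module over a factorial subring $S_0$, then gcds in $S_0$ are strong gcds in $S$.*

*Proof.* (a) Dividing by $g_1$, assume that $a_1,b$ are coprime. If $qb\in S$, then $qa_2b\in S$, so $qa_1a_2\in S$ is equivalent to $qa_2\in S$.

(b) Suppose $a\mid cd$, and let $g$ be a strong gcd of $a,c$. Taking $q=d/a$ gives $(a/g)\mid d$.

(c) We may assume the gcd in $S_0$ is $1$. If all $qa_k\in S$, expand $q$ in an $S_0$-basis of $S$, with coordinates in $\operatorname{Frac}S_0$. Each coordinate $c$ satisfies $ca_k\in S_0$ for all $k$, so $c\in S_0$. ∎

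**Lemma 2.2.**

(a) *Let $G_0\le G$. Suppose $a,b\in K((G_0^{\le0}))$ have a strong gcd $g$ in $A$. Then $g$ is supported in a single coset of $G_0$. If $\epsilon(a)\ne0$, that coset is $G_0$, and $g$ is a strong gcd in $K((G_0^{\le0}))$.*

(b) *Let $a,b\in S=Z+K((G^{<0}))$ with $\epsilon(a)=1$. A strong gcd $g$ in $A$, normalised by $\epsilon(g)=1$, is a strong gcd in $S$.*

*Proof.* (a) Put $X=-v(g)+G_0$ and $q=(1/g)|_X$. Then $qa=(a/g)|_X\in A$, and likewise $qb\in A$. So $qg\in A$. Its leading term is $t^0$, which forces $qg=1$. Thus $g\in t^{v(g)}K((G_0))$. If $\epsilon(a)\neq0$, then $\epsilon(g)\ne0$, and the rest follows.

(b) Clearly $a/g,b/g\in S$. If $qa,qb\in S$, then $qg\in A$, and $\epsilon(qg)=\epsilon(qa)\in Z$ because $\epsilon(a/g)=1$. ∎

## 3. Germs

In this section $G$ is complete and $K$ has any characteristic. Put $\mathcal G=A/J$, and write $\bar f$ for the class of $f\in A$. The map $\epsilon$ factors through $\mathcal G$.

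The *germ* of $f\in K((G))$ at $\gamma\in G$ is
$$[f]_\gamma=t^{-\gamma}f_{\le\gamma}+J.$$
We have $\epsilon([f]_\gamma)=f_\gamma$. The germ is non-zero exactly when $\gamma$ is in the closure of $\operatorname{supp}f$. That closure is well ordered, so we can define
$$\Delta f=\sum_\gamma[f]_\gamma t^\gamma\in\mathcal G((G)).$$

For $G=\mathbb R$, the next lemma is Berarducci's convolution formula [B, Lemma 7.5].

**Lemma 3.1.** *$\Delta$ is a $K$-algebra homomorphism.*

*Proof.* Only multiplicativity needs proof. Fix $f,g,\gamma$, and let $U,V$ be the closures of the supports of $f,g$. For $u\in U$, put
$$V(u)=\{w\in V:u+w\le\gamma\}.$$
This is a weakly decreasing map from $U$ to the well-ordered set of initial segments of $V$, so it has finite image. Let $V_1,\dots,V_m$ be its non-empty values and $U_1,\dots,U_m$ their fibres, which are convex in $U$. Then
$$(fg)_{\le\gamma}=\sum_{j=1}^m f|_{U_j}\,g|_{V_j}. \tag{2}$$

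The $j$th term has zero germ at $\gamma$ unless $\gamma$ is in the closure of $U_j+V_j$. Suppose it is. Since $U_j+V_j\le\gamma$, both $U_j$ and $V_j$ are Cauchy as increasing nets. Their limits $u_j\in U$ and $w_j\in V$ satisfy $u_j+w_j=\gamma$.

We have $u+w_j\le\gamma$ for $u\in U_j$, so $V_j=V\cap(-\infty,w_j]=V(u_j)$. Since $V$ has a gap to the right of $w_j$, the set $U_j$ contains all points of $U$ in some interval $(u_j-\delta,u_j]$. The germ of the $j$th term is therefore $[f]_{u_j}[g]_{w_j}$.

Conversely, each $(u,w)\in U\times V$ with $u+w=\gamma$ equals $(u_j,w_j)$ for the unique $j$ with $u\in U_j$. Hence $[fg]_\gamma=\sum_{u+w=\gamma}[f]_u[g]_w$. ∎

The *rank* of a germ is the least order type of the support of a representative. If $f\in A\setminus J$, then
$$\operatorname{rank}[f]_\gamma<\operatorname{rank}\bar f\quad\text{for all }\gamma<0\text{ sufficiently near }0. \tag{3}$$
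Indeed, near $0$ the series $f$ agrees with a representative of least order type, whose truncations at negative points have smaller order type.

Call a $K$-subalgebra $\mathcal B\subseteq\mathcal G$ *stable* if each of its elements has a representative all of whose germs lie in $\mathcal B$. Call $x\in A$ *minimal over* $\mathcal B$ if $\bar x\notin\mathcal B$ but $[x]_\gamma\in\mathcal B$ for all $\gamma<0$.

**Lemma 3.2.** *Let $\mathcal B$ be stable and $x$ minimal over $\mathcal B$. Then $\mathcal B[\bar x]$ is stable, and one of the following holds.*

(i) *The powers of $\bar x$ are linearly independent over $\mathcal B$.*

(ii) *There is a monic $Q\in K[X]$ of degree $n\ge2$ with $Q(X+Y)=Q(X)+Q(Y)$ and $Q(\bar x)\in\mathcal B$, and $1,\bar x,\dots,\bar x^{n-1}$ are linearly independent over $\mathcal B$.*

*In characteristic zero, (i) holds.*

*Proof.* Stability follows from Lemma 3.1. Subtracting a constant, assume $\epsilon(x)=0$.

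Suppose (i) fails. Choose a non-zero $\Phi=\sum_{i\le n}\alpha_iX^i\in\mathcal B[X]$ with $\Phi(\bar x)=0$. Take its degree $n$ minimal and, subject to this, the rank of $\alpha_n$ minimal. Represent each $\alpha_i$ by $f_i\in A$ with all germs in $\mathcal B$. Then $h=\sum f_ix^i\in J$.

Write $\Delta x=\bar x+y$, where $y\in\mathcal B((G^{<0}))$, and expand
$$\sum_i\Delta(f_i)(X+y)^i=\sum_{\gamma\le0}\Phi_\gamma(X)t^\gamma,\qquad \Phi_\gamma\in\mathcal B[X]. \tag{4}$$
Each $\Phi_\gamma$ has degree at most $n$, and its coefficient of $X^n$ is $[f_n]_\gamma$. By Lemma 3.1, $\Phi_\gamma(\bar x)=[h]_\gamma$, which vanishes for $\gamma$ near $0$. By (3) and the choice of $\Phi$, we get $\Phi_\gamma=0$ for all $\gamma<0$ near $0$.

Apply $\epsilon$ to all coefficients in (4). The left side becomes $\sum f_i(X+x)^i$. Reducing modulo $J$ gives
$$\Phi(X+\bar x)=Q(X),\qquad\text{where }Q=\epsilon(\Phi_0)\in K[X].$$
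So $\alpha_n\in K^\times$, and we may take $\Phi$ and $Q$ monic. Also $Q(0)=0$.

Write $Q(X+Y)=\sum_jQ_j(Y)X^j$. From $\Phi(X)=Q(X-\bar x)$ we get $Q_j(-\bar x)=\alpha_j\in\mathcal B$. For $j\ge1$ we have $\deg Q_j<n$, so minimality of $n$ forces $Q_j$ to be constant. Thus $Q(X+Y)-Q(Y)$ does not depend on $Y$, and equals $Q(X)$.

Finally $Q(\bar x)=-\alpha_0\in\mathcal B$, and $n\ge2$ because $\bar x\notin\mathcal B$. This is (ii). In characteristic zero additive polynomials are linear, so (ii) is impossible. ∎

**Proposition 3.3.** *Let $\operatorname{char}K=0$ and $H\le G$. The subalgebra of $\mathcal G$ generated by all germs of series in $K((H))$ is a polynomial ring $K[\bar x_i]$ on a well-ordered family of variables. Each $x_i$ is supported in a coset of $H$ and is minimal over $K[\bar x_j:j<i]$. If $H=G$, any series minimal over $K$ may be taken as $x_0$.*

*Proof.* Start from the stable algebra $K$, and take unions at limit stages. If some $f\in K((H))$ has a germ outside the algebra constructed so far, let $\gamma$ be the least point where this happens. Take $x_i=t^{-\gamma}f_{\le\gamma}$ and apply Lemma 3.2. ∎

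In particular, in characteristic zero $\mathcal G$ is factorial with unit group $K^\times$.

## 4. Archimedean exponents

Here germs are taken in $G=\mathbb R$, and $\sup f$ means $\sup\operatorname{supp}f$.

**Lemma 4.1.** *In any characteristic, let $B\ne R_H$ be admissible, and let $\mathcal B$ be the $K$-span of the germs of its elements. Choose $f\in R_H\setminus B$ with support of least order type. Put $s=\sup f$ and $x=t^{-s}f$. Then $\mathcal B$ is a stable algebra, $x$ is minimal over $\mathcal B$, and $B[f]$ is admissible.*

*Proof.* The identity $[g]_\gamma[h]_\delta=[g_{\le\gamma}h_{\le\delta}]_{\gamma+\delta}$ shows that $\mathcal B$ is an algebra. The representatives $t^{-\gamma}g_{\le\gamma}$ show that it is stable. For $\gamma<s$ we have $f_{\le\gamma}\in B$, so $[f]_\gamma\in\mathcal B$.

Suppose $[f]_s=\sum_k[g_k]_{\gamma_k}$ with $g_k\in B$. Restricting representatives to the coset $H-s$ removes the terms with $\gamma_k-s\notin H$. The remaining terms sum to $[g]_s$, where $g=\sum t^{s-\gamma_k}g_k\in B$. For $\gamma<s$ near $s$ we then have
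$$f=f_{\le\gamma}+g_{\le s}-g_{\le\gamma}\in B, \tag{5}$$
a contradiction. So $x$ is minimal over $\mathcal B$.

If all truncations of an element lie in $B[f]$, so do its restrictions to all intervals, because $K[H]\subseteq B$. By (2), the elements of $B[f]$ with this property form a ring. It contains $B$ and $f$, so $B[f]$ is admissible. ∎

**Proof of Theorem 2.** Keep the notation of Lemma 4.1. Let $g_0,\dots,g_n\in B$ be not all zero, and put $r=\max_i(\sup g_i+is)$. By Lemma 3.2,
$$\Big[\sum_i g_if^i\Big]_r=\sum_i[g_i]_{r-is}\,\bar x^i\ne0. \tag{6}$$
So $B[f]$ is a polynomial ring over $B$, and is again admissible. Iterating transfinitely, with unions at limits, exhausts $R_H$.

Now take $B=K[H]$, with resulting variables $f_i$. Every finite subset of $R_H$ lies in a ring $R_0=K[H_0][f_i]_i$ with $H_0$ finitely generated. This ring is factorial, and $R_H$ is free over it. By Lemma 2.1(c), $R_H$ is a GCD domain, and for the same reason so is $K[H]$. The factorisation statement follows from Gauss's lemma over $K[H]$. ∎

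For the rest of this section $\operatorname{char}K=0$. Since $\mathcal G$ is a domain, we recover
$$\sup(fg)=\sup f+\sup g\qquad(f,g\in R_H). \tag{7}$$

**Lemma 4.2.** *Every non-zero element of $A=K((\mathbb R^{\le0}))$ is good.*

*Proof.* Let $g$ be a gcd of $a,b$ in $R_{\mathbb R}$, multiplied by a monomial so that $\sup g=\max(\sup a,\sup b)$. Then $qa,qb\in R_{\mathbb R}$ if and only if $qg\in R_{\mathbb R}$. In that case (7) gives $\sup(qg)=\max(\sup(qa),\sup(qb))$. So $g$ is a strong gcd in $A$. ∎

**Lemma 4.3.** *Let $D$ be a derivation of $R_H$. If $\rho\ne0$, $D\rho=0$ and $d\mid\rho$, then $d\mid Dd$.*

*Proof.* Choose $R_0$ as above containing $d$ and $\rho/d$. Let $\pi$ be a prime factor of $d$ in $R_0$, and write $\rho=\pi^ne$ with $\pi\nmid e$. From $D\rho=0$ we get $neD\pi=-\pi De$.

Thus $q=D\pi/\pi$ satisfies $q\pi,qe\in R_H$. By Lemma 2.1(c), $q\in R_H$. Since $d$ is a unit times a product of such primes, $Dd/d\in R_H$. ∎

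## 5. Proof of Theorem 1

Throughout this section $\operatorname{char}K=0$.

**Proposition 5.1.** *Let $G\neq0$ be complete and divisible, with no least non-zero convex subgroup. Take $(x_i)$ from Proposition 3.3 with $H=G$, and put $P=K[x_i]\subseteq A$. If $p_1,\dots,p_m$ have gcd $1$ in $P$, then they are coprime in $A$.*

*Proof.* The ring $P$ maps isomorphically onto $\mathcal G$. By the assumption on $G$,
$$f\in J\iff T_Ef=0\text{ for some convex subgroup }E\ne0. \tag{8}$$
So $T_E$ is injective on $P$ for every convex $E\ne0$.

*Step 1: derivations.* Let $\partial_i=\partial/\partial\bar x_i$ on $\mathcal G$, and define
$$D_if=\sum_\gamma\epsilon\big(\partial_i[f]_\gamma\big)t^\gamma\qquad(f\in K((G))).$$
By Lemma 3.1, $D_i$ is a $K$-derivation. The support of $D_if$ lies in the closure of $\operatorname{supp}f$. Non-zero convex subgroups are open and closed, so $D_i$ commutes with restriction to them.

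Minimality of the $x_j$ gives $D_ix_i=1$ and $D_ix_j=0$ for $j<i$. Thus, writing $P_i=K[x_j:j<i]$, the derivation $D_i$ acts on $P_i[x_i]$ as $\partial/\partial x_i$.

*Step 2: one Archimedean class.* Let $E$ be the convex subgroup generated by some $e>0$, and $E'$ the largest convex subgroup not containing $e$. Then $E'\neq0$. Split $E=H\oplus E'$, embed the Archimedean group $H$ in $\mathbb R$, and put $L=K((E'))$.

The ring $R=R_H(L)$ consists of the series in $K((E))$ whose support is bounded above in $E$. It contains $T_E(A)$ and is preserved by every $D_i$. By Theorem 2 it is a GCD domain.

We claim that the $T_Ep_k$ are coprime in $R$. We use induction on the largest index $i$ of a variable occurring in the $p_k$, for all finite families at once. If no variable occurs, some $p_k$ is a non-zero constant.

Otherwise write $p_k=\sum_jp_{kj}x_i^j$ with $p_{kj}\in P_i$. The $p_{kj}$ have gcd $1$. By Gauss's lemma, the $p_k$ generate the unit ideal of $\operatorname{Frac}(P_i)[x_i]$. So the ideal they generate in $P$ contains some non-zero $r\in P_i$.

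Let $d$ be a gcd of the $T_Ep_k$ in $R$. Then $d$ divides $T_Er\ne0$, and $D_iT_Er=0$. By Lemma 4.3, $D_i$ preserves $dR$. Hence the ideal
$$\{p\in P_i[x_i]:T_Ep\in dR\}$$
is preserved by $\partial/\partial x_i$. It contains the $p_k$. Repeated differentiation shows that it contains their leading coefficients, and then all the $p_{kj}$. By induction, $d$ is a unit. This proves the claim.

*Step 3: all classes.* Suppose that $qp_k\in A$ for all $k$, but $q\notin A$. Subtracting $q_{\le0}$, assume that $q\ne0$ has only positive exponents. Let $E$ be the convex subgroup generated by $\operatorname{supp}q$. Then
$$q\,T_Ep_k=T_E(qp_k)\in T_E(A)\quad\text{for all }k.$$

Choose a non-zero $p=p_k$ and put $e=-v(T_Ep)\in E$. Then $e\ge v(q)>0$, and both $T_Ep$ and $T_E(qp)$ are supported in $[-e,0]$. Their quotient is $q$, so $E$ is generated by $e$ as a convex subgroup. Step 2 now gives $q\in R$.

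Regard these elements as series over $L$ with exponents in $H$. The constant coefficient of $T_Ep$ is $T_{E'}p\ne0$, so $\sup T_Ep=0$. By (7), $\sup q=\sup T_E(qp)\le0$. Since all exponents of $q$ in $G$ are positive, they must lie in $E'$. This contradicts the definition of $E$. ∎

**Proposition 5.2.** *Let $G\ne0$ be complete and divisible, and $a,b\in A$. Suppose $\operatorname{supp}a$ meets every non-zero convex subgroup. Then $T_Ea$ and $b$ have a strong gcd in $A$ for some convex subgroup $E\ne0$.*

*Proof.* By (1), it suffices to find a strong gcd of $T_Ea$ and $T_Eb$.

Suppose first that there is a least non-zero convex subgroup $E$. It is Archimedean, divisible and complete, so $E\cong\mathbb R$. By Lemma 4.2, write $T_Ea=ga'$ and $T_Eb=gb'$ with $a',b'$ coprime in $K((E^{\le0}))$.

If $qa',qb'\in A$, then $q$ has no exponents above $E$, because $1/a'\in K((E))$. Restricting to $E$ and using coprimality gives $q|_E\in A$. Thus $q\in A$. So $a',b'$ are coprime in $A$, and $g$ is the required strong gcd.

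Suppose now that there is no such subgroup. By (8), $\bar a\ne0$. Write $\bar a=\bar g\bar p_1$ and $\bar b=\bar g\bar p_2$, where $g,p_1,p_2\in P$ and $\gcd(p_1,p_2)=1$. By (8), for some convex $E\ne0$,
$$T_Ea=T_Eg\cdot T_Ep_1,\qquad T_Eb=T_Eg\cdot T_Ep_2.$$
By Proposition 5.1, $p_1,p_2$ are coprime in $A$. Since $T_Ep_k\mid p_k$, so are $T_Ep_1,T_Ep_2$. Hence $T_Eg$ is the required strong gcd. ∎

**Proof of Theorem 1.** We first show that every $a\in A$ with $\epsilon(a)=1$ is good in $A$.

The Archimedean classes of the non-zero exponents of $a$, in the order in which they occur, form a well-ordered set. Let $\ell(a)$ be its order type. We use induction on $\ell(a)$, for all $K$ and $G$ at once. If $\ell(a)=0$, then $a=1$.

Let $\ell(a)>0$. By Lemma 2.2(a), we may replace $G$ by its divisible hull. Let $C$ be the largest convex subgroup disjoint from $\operatorname{supp}(a-1)$. Split $G=\Gamma\oplus C$ and put $L=K((C))$. Then
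$$A=K((C^{\le0}))+L((\Gamma^{<0})),\qquad a\in1+L((\Gamma^{<0})).$$
By both parts of Lemma 2.2, it suffices to show that $a$ is good in $L((\widehat\Gamma^{\le0}))$. These changes preserve $\ell(a)$.

We may therefore assume that $G$ is complete and divisible, and that $\operatorname{supp}(a-1)$ meets every non-zero convex subgroup. Given $b$, take $E$ from Proposition 5.2 and put
$$a'=\frac a{T_Ea}=1+\frac{a-T_Ea}{T_Ea}.$$
The classes of the non-zero exponents of $a'$ are exactly those of $a$ outside $E$. They form a proper initial segment, so $\ell(a')<\ell(a)$ and $a'$ is good. By Lemma 2.1(a), $a$ and $b$ have a strong gcd. This completes the induction.

Lemma 2.2 now gives the theorem in $S$ when $\epsilon(a)=1$, including the assertion about supports.

Next let $Z$ be a GCD domain and $0\ne z\in Z$. For $b\in S$ we have $b\equiv\epsilon(b)\pmod{zS}$. A gcd of $z,\epsilon(b)$ in $Z$ is a strong gcd in $S$: the condition $qz\in S$ forces $q\in A$, and the remaining conditions involve only $\epsilon(q)$. Now apply Lemma 2.1(a) to $a=(a/\epsilon(a))\cdot\epsilon(a)$.

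Finally, the strong gcd is supported in the group generated by the supports of $a,b$. By uniqueness, it is the same for every larger exponent group, up to a unit of $Z$. Its defining property involves one series $q$ at a time, so it also holds in $S_\kappa$ and $\mathbf{Oz}$. ∎

**Corollary 5.3.** *Under the hypotheses of Proposition 5.2, $a$ is good.*

*Proof.* The series $a/T_Ea$ has constant term $1$, so it is good. Apply Lemma 2.1(a). ∎

**Proof of the Corollary in §1.** A non-zero element with constant term zero factors properly as $2\cdot(a/2)$. So an irreducible has non-zero constant term. It is good, hence primal, hence prime.

If $g$ is a gcd of $a,b$, then $a/g$ and $b/g$ are not both divisible by $2$, so one has non-zero constant term. Conversely, $a',b'$ as in the statement have a strong gcd $g'$, and $(a/a')g'$ is then a strong gcd of $a,b$. ∎

## 6. Class groups and refinement

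**Lemma 6.1.** *Let $\operatorname{char}K=0$. Suppose $G\ne0$ has no least positive element, and let $\lambda$ be the coinitiality of $G^{>0}$. For every $\xi\in\widehat G$ there are $f_1,f_2\in K((G))$, with supports of size $\lambda$ lying strictly below $\xi$, such that $[f_1]_\xi,[f_2]_\xi$ are non-associate primes in the ring of germs over $\widehat G$.*

*Proof.* Choose a strictly increasing $\lambda$-sequence in $G$ converging to $\xi$, and split it into two cofinal subsets. Let $f_k$ be the sum of $t^\gamma$ over the $k$th subset.

A point below $\xi$ has fewer than $\lambda$ terms below it, so it is not an accumulation point. Hence $t^{-\xi}f_k$ is minimal over $K$. By Proposition 3.3 its germ can be taken as a variable, so it is prime. The supports are disjoint, so the two germs are not scalar multiples of each other. ∎

**Proof of Theorem 3.** If $G$ is zero or has a least positive element, then $G$ is complete and the ring of germs is $K$. Assume otherwise, and take germs over $\widehat G$.

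For $\chi\in\widehat G/G$, let $\mathcal D_\chi$ be the space of germs with a representative supported in $\chi$. The algebra generated by the germs of series in $K((G))$ is the graded algebra $\mathcal D=\bigoplus_\chi\mathcal D_\chi$. By density, $\mathcal D_0=K((G^{\le0}))/J$. By Proposition 3.3, $\mathcal D$ is a polynomial ring in homogeneous variables.

Let $M$ be the monoid of non-zero homogeneous elements modulo $K^\times$. Divisibility in $M$ agrees with divisibility in $\mathcal D$.

The lcm $m$ of two non-zero homogeneous elements generates a homogeneous ideal. A non-zero homogeneous component of $m$ is thus a multiple of $m$ of no larger total degree, and so a scalar multiple. Hence $m$ is homogeneous. It follows that $M$ has gcds. It has no infinite chains of proper divisors, so it is a free commutative monoid.

Let $N$ be the kernel of $\deg:M\to\widehat G/G$. This is the monoid of non-zero elements of $\mathcal D_0$ modulo units, and its divisibility is induced from $M$.

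By Lemma 6.1, every degree contains two distinct primes of $M$. For a prime $\pi$ of $M$, choose distinct primes $\beta_1,\beta_2$ of degree $-\deg\pi$. Then $\pi=\gcd(\pi\beta_1,\pi\beta_2)$, with $\pi\beta_k\in N$. So $N\hookrightarrow M$ is a divisor theory.

The degree map is surjective, and a quotient of two elements of equal degree is a quotient of two elements of $N$. The class group of the divisor theory is therefore $\widehat G/G$. A domain whose multiplicative monoid has a divisor theory is a Krull domain with the same class group [GH, §§2.4, 2.10]. ∎

For Theorem 4 we use the following part of [LM, Lemma 9.2.1].

**Transfer lemma.** *Let $L$ be a field, $\pi:B\to L$ a homomorphism of commutative $L$-algebras, and $Y\subseteq L$ a subring. Let $a\in\pi^{-1}(Y)$ be primal in $B$. Then $a$ is primal in $\pi^{-1}(Y)$ if $\pi(a)$ is non-zero and primal in $Y$, or if $\pi(a)=0$ and $\operatorname{Frac}Y=L$.*

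**Proof of Theorem 4.** Put $S=Z+K((G^{<0}))_\kappa$. For a convex subgroup $C$, split $G=\Gamma\oplus C$, and put $L=K((C))_\kappa$ and $Y=Z+K((C^{<0}))_\kappa$. Since $\kappa$ is regular,
$$S=Y+L((\Gamma^{<0}))_\kappa.$$

*Sufficiency.* Let $0\ne a\in S$. If $\epsilon(a)\ne0$, then $a$ is primal in $K((G^{\le0}))_\kappa$ by Theorem 1. The transfer lemma makes it primal in $S$.

Otherwise let $C$ be the largest convex subgroup disjoint from $\operatorname{supp}a$. As a series over $L$, $a$ has constant term zero, and its support meets every non-zero convex subgroup of $\Gamma$. The elements $|\gamma|/n$, with $\gamma$ in this support and $n\ge1$, form a coinitial subset of $\Gamma^{>0}$ of size less than $\kappa$. So $\Gamma$ is complete and $\operatorname{Frac}Y=L$.

By Corollary 5.3, $a$ is good in $L((\Gamma^{\le0}))$. By Lemma 2.2(a), a strong gcd of two $\kappa$-bounded series is $\kappa$-bounded. Thus $a$ is good in $L((\Gamma^{\le0}))_\kappa$, and the transfer lemma applies.

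*Necessity of condition 1.* Divisors in $S$ of non-zero elements of $Z$ lie in $Z$. So $Z$ inherits refinement.

Suppose $\operatorname{char}K=p>0$. Fix $\gamma<0$, and put $y=\sum_{k\ge1}t^{\gamma/p^k}$ and $n=p+1$. Then $y(y^{p-1}-1)=t^\gamma$. Refinement gives $t^{\gamma/n}=e_1e_2$ with $e_1\mid y$ and $e_2\mid y^{p-1}-1$.

The elements $y$ and $y^{p-1}-1$ are comaximal, and their product is $e_1^ne_2^n$. Hence $y$ and $e_1^n$ are associates. Comparing the first two terms gives
$$e_1=c\,t^{\gamma/(pn)}\big(1+n^{-1}t^{\theta}+\cdots\big),\qquad c\in K^\times,\quad\theta=|\gamma|(p^{-1}-p^{-2}).$$
The second exponent of $e_1$ is $\frac{|\gamma|}{p}\big(1-\frac1p-\frac1n\big)>0$, a contradiction.

*Necessity of condition 2.* Let $C$ be as in that condition. Take germs with coefficients in $L$ and exponents in $\widehat\Gamma$. They form a factorial ring.

Take $f_1,f_2$ from Lemma 6.1 with $\xi=0$, and let $\eta\in L^\times$. In $S$ we have $f_1\mid(\eta f_1)f_2$. So $f_1=e_1e_2$ with $e_1\mid\eta f_1$ and $e_2\mid f_2$. The germ of $e_2$ divides two non-associate primes, so it is a unit. Hence $T_Ce_2\ne0$. Also $\eta e_2=\eta f_1/e_1\in S$. Therefore
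$$\eta=T_C(\eta e_2)/T_Ce_2\in\operatorname{Frac}Y.$$

Now suppose $\xi\in\widehat\Gamma\setminus\Gamma$. Apply Lemma 6.1 at $\xi$ and at $-\xi$. This gives series $f_1,f_2$ and $h_1,h_2$, with prime germs $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$. These are supported in the cosets $\Gamma-\xi$ and $\Gamma+\xi$, which differ because $\Gamma$ is divisible. So the four primes are pairwise non-associate.

Each $f_ih_j$ lies in $S$ and has germ $\alpha_i\beta_j$. Moreover $f_1h_1\mid(f_1h_2)(f_2h_1)$. Refinement gives $f_1h_1=e_1e_2$ with $e_1\mid f_1h_2$ and $e_2\mid f_2h_1$. Unique factorisation of germs forces $\bar e_1\in L^\times\alpha_1$. But $e_1$ is supported in $\Gamma$ and $\alpha_1$ in $\Gamma-\xi$, a contradiction. ∎

**Example 6.2 (Conway's conjecture).** Let $G=\mathbf{No}_\kappa$, the divisible group of surreal numbers of length less than a regular uncountable $\kappa$. Between any two subsets $X<X'$ of size less than $\kappa$ there is an element of $G$.

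For $C$ as in condition 2, this has two consequences. First, $C$ has no cofinal subset of size less than $\kappa$. So every series in $K((C))_\kappa$ has bounded support in $C$, and the fraction field condition holds. Second, every point of the completion of $G/C$ is approached from both sides by sets of size less than $\kappa$, and so lies in $G/C$.

Letting $\kappa$ grow, Theorem 4 recovers refinement for $\mathbf{Oz}$.

**Example 6.3.** The necessary conditions of [LM, Theorem 9.0.1] are not sufficient. Take $Z=\mathbb Z$ and $K=\mathbb R$, and let $G$ be the group of finite real combinations of the $\omega^y$ with $y\in\mathbf{No}_\kappa$. Every Archimedean component is $\mathbb R$, and the subgroup below each non-zero class has cofinality $\kappa$. So those conditions hold.

Let $C$ be spanned by the $\omega^y$ with $y<1/n$ for all $n\ge1$. Then $(G/C)^{>0}$ has countable coinitiality, and the partial sums of $\sum_n\omega^{1/n}$ form a Cauchy sequence with no limit in $G/C$. By Theorem 4, refinement fails.

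## 7. Positive characteristic

We use two standard facts. Finitely presented algebras over a valuation domain are coherent [Gl, Theorem 7.3.3]. A coherent local ring of finite weak global dimension is a GCD domain [Gl, Corollary 6.2.10].

**Proof of Theorem 5.** Take $G=H=\mathbb R$. Frobenius is bijective on $R_{\mathbb R}$, $A$ and $\mathcal G$. For admissible $B$, put $B^\circ=B\cap A$. The algebra $\mathcal B$ of Lemma 4.1 is the image of $B^\circ$.

We build a chain of perfect admissible rings from $K[\mathbb R]$ to $R_{\mathbb R}$, taking unions at limits. Given $B\ne R_{\mathbb R}$, choose $x$ as in Lemma 4.1, so that $B[x]$ is admissible.

As in (6), consider a non-trivial combination $\sum g_ix^i$, with $g_i\in B$, of powers whose germs are independent over $\mathcal B$. It is non-zero, and
$$\sup\sum_i g_ix^i=\max_i\sup g_i. \tag{9}$$

*Case (i) of Lemma 3.2.* Let $B'$ be the perfect closure of $B[x]$ in $R_{\mathbb R}$. It is admissible because $(f_{\le\gamma})^p=(f^p)_{\le p\gamma}$. By (9), $B'^\circ$ is the union of the polynomial rings $B^\circ[x^{1/p^k}]$. It is free over each of them.

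*Case (ii).* Write $Q=\sum c_iX^{p^i}$. If $c_0=0$, then $Q=Q_1^p$ with $Q_1(\bar x)\in\mathcal B$, contradicting the independence in (ii). So $Q'=c_0\ne0$.

The series $c=Q(x)$ has its germ in $\mathcal B$. Its truncations at $\gamma<0$ are $\sum c_i(x_{\le\gamma/p^i})^{p^i}\in B$. As in (5), $c\in B^\circ$.

Put $B'=B[x]$. It is perfect, since $Q(x)=c$ expresses $x$ as a $p$th power in $B'$. By (9), $B'^\circ\cong B^\circ[X]/(Q-c)$, which is free and finite étale over $B^\circ$.

*Reduction to finitely many steps.* All these extensions are flat, so $A$ is flat over every $B^\circ$ in the chain. Put $A_0=K[\mathbb R^{\le0}]$. By transfinite induction, every finite subset of $B^\circ$ lies in a subring $A_1$ such that:

- $A_1$ is obtained from $A_0$ by finitely many polynomial and free finite étale extensions;
- $B^\circ$ is flat over $A_1$.

At a successor stage, choose $A_1$ containing the finitely many coefficients involved, and also $c$ in case (ii). Then adjoin $x^{1/p^k}$ or $x$, and use base change. At limits, use the flatness just noted.

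Given non-zero $a,b\in A$, choose such an $A_1$ containing them. By flatness, $aA\cap bA=(aA_1\cap bA_1)A$. So it suffices to treat $A_1$.

Let $W$ be the localisation of $A_0$ at $\ker\epsilon$. It is a valuation domain, since each non-zero element is a monomial times a unit. The only prime of $A_0$ containing $t^{-1}$ is $\ker\epsilon$. Hence $A_0\to K[\mathbb R]\times W$ is faithfully flat, and invertibility may be checked after the two base changes.

Over $K[\mathbb R]$, the algebra and the elements $a,b$ come by flat base change from a smooth domain over $K[H_0]$, with $H_0$ finitely generated. That domain is regular Noetherian, hence locally factorial. So the intersection is invertible.

Over $W$, the algebra is coherent. Its weak global dimension is finite, since adjoining an indeterminate raises it by at most one and a finite étale extension does not raise it. Its local rings are therefore GCD domains. The intersection is finitely generated and locally principal, hence invertible. ∎

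## References

[A] D. Abramov, Lean proof of Conway's refinement conjecture, repository `gaearon/conway-refinement`, 2026.

[B] A. Berarducci, *Factorization in generalized power series*, Trans. Amer. Math. Soc. 352 (2000), 553–577.

[C] J. H. Conway, *On Numbers and Games*, Academic Press, 1976.

[CG] L. W. Cohen and C. Goffman, *The topology of ordered Abelian groups*, Trans. Amer. Math. Soc. 67 (1949).

[FLLM] A. Fornasiero, N. Lavi, S. L'Innocente and V. Mantova, *Irreducibility in generalized power series*, arXiv:2405.13815.

[GH] A. Geroldinger and F. Halter-Koch, *Non-Unique Factorizations*, Chapman & Hall/CRC, 2006.

[Gl] S. Glaz, *Commutative Coherent Rings*, Lecture Notes in Math. 1371, Springer, 1989.

[LM] S. L'Innocente and V. Mantova, *A factorisation theory for generalised power series and omnific integers*, Adv. Math. 442 (2024), 109513.

[MR] M.-H. Mourgues and J.-P. Ressayre, *Every real closed field has an integer part*, J. Symbolic Logic 58 (1993).

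[P1] D. Pitteloud, *Existence of prime elements in rings of generalized power series*, J. Symbolic Logic 66 (2001).

[P2] D. Pitteloud, *Algebraic properties of rings of generalized power series*, Ann. Pure Appl. Logic 116 (2002).
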